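\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The $\bar{\partial}$-Neumann problem on a bi-disc]{A short solution of the $\bar{\partial}$-Neumann problem on a bi-disc}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Ehsani's theorem that the solution of the
$\bar{\partial}$-Neumann problem for smooth $(0,1)$-forms on the
bi-disc has logarithmic and arctangent singularities at the
distinguished boundary. We also correct the statement. If all the
coefficients are to be smooth up to the distinguished boundary, the
singular functions have to be written in the variables $1-|z_j|$
instead of $\log|z_j|$.
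\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\{|z_1|<1,\ |z_2|<1\}\subset\mathbb{C}^2$, write
$z_j=r_je^{i\theta_j}$, and let $T=\{r_1=r_2=1\}$ be the
distinguished boundary. Given $f\in L^2_{(0,1)}(\Omega)$, the
$\bar{\partial}$-Neumann problem asks for a form $u$ in the domain of
$\square=\bar{\partial}\bar{\partial}^{\ast}+\bar{\partial}^{\ast}\bar{\partial}$
with
\begin{equation*}
\square u=f.
\end{equation*}
There is exactly one such $u$, but it need not be smooth at $T$ when
$f$ is. Throughout, \emph{smooth} means $C^\infty$ up to the boundary,
including $T$, unless we say otherwise.

Ehsani studied the singularities of $u$ on a product of half-planes
\cite{Eh1}, on the bi-disc \cite{Eh2}, and on products of planar
domains \cite{Eh3}. The Dirichlet problem on general products is
treated in \cite{Eh4}. His method is to pass to a Dirichlet problem,
reflect it across the faces, invert it by an iteration on the Fourier
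transform side, and match the resulting terms with a recursively
defined family of singular functions. On the $L^2$ side, Fu \cite{Fu}
diagonalized $\square$ on polydiscs by separation of variables, and
Chakrabarti \cite{Ch} found its spectrum on arbitrary products.

Our aim is a direct proof of the main theorem of \cite{Eh2}, in the
following form.

\begin{thrm}\label{main}
Let $f=f_1d\bar z_1+f_2d\bar z_2\in
C^\infty_{(0,1)}(\overline\Omega)$, and let $u=u_1d\bar z_1+u_2d\bar
z_2$ solve the $\bar\partial$-Neumann problem with data $f$. Then near
$T$, for $j=1,2$,
\begin{equation}\label{dist}
u_j=\alpha_j\log\big((1-r_1)^2+(1-r_2)^2\big)+\beta_j
+\gamma_j\arctan\left(\frac{1-r_1}{1-r_2}\right),
\end{equation}
where $\alpha_j,\beta_j,\gamma_j$ are smooth functions of
$r_1,r_2,\theta_1,\theta_2$. With the same $\alpha_j$ and $\gamma_j$,
\begin{equation}\label{logs}
u_j=\alpha_j\log\big((\log r_1)^2+(\log r_2)^2\big)+\tilde\beta_j
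+\gamma_j\arctan\left(\frac{\log r_1}{\log r_2}\right).
\end{equation}
The function $\tilde\beta_j$ is $C^\infty$ up to the boundary off $T$.
Up to $T$ it is of class $C^6$, and it is $C^\infty$ as a function of
$\theta_1,\theta_2$ and the polar coordinates of $(1-r_1,1-r_2)$.
\end{thrm}

Formula (\ref{logs}) is the one in \cite[Theorem 1.1]{Eh2}, where all
three coefficients are said to be smooth. If this is meant to include
smoothness of $\tilde\beta_j$ in $r_1,r_2$ at $T$, that statement is
false. Proposition \ref{sharp} shows that it fails, for every choice
of coefficients, whenever $u_j$ has a singularity at all. An example
is $f=\bar z_2\,d\bar z_1$. Formula (\ref{dist}) is the corrected
statement, with the same hypotheses and with full smoothness of every
coefficient.

The proof has two steps. In Section 2 we show that data vanishing to
infinite order on $T$ produce no singularity. It is therefore enough
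to solve the problem in formal series at $T$, and in Section 3 we do
so with an explicit telescoping sum. Section 4 joins the two steps by
Borel's theorem. Nothing from \cite{Eh1,Eh2,Eh3,Eh4} is assumed.

The tools are classical. The telescoping sum is a progressing wave
expansion of the kind that goes back to Hadamard (see \cite[Chapter
VI]{CH}), here with a complex phase. The functions $\im(w^n\log w)$,
and the plan of subtracting singular solutions until the rest is
regular, are standard in corner problems \cite{Gr,Ko}. Borel's theorem
is also the last step in \cite{Eh2}. What shortens the argument is
that, on a product, the transport equations split into one recursion
for each disc, and the initial values in each recursion can be chosen
to fit the boundary condition on that disc.

\section{Setup}

Put $s=1-r_1$, $t=1-r_2$, $\theta=(\theta_1,\theta_2)$, and
$A=\{0<s,t<\frac12\}\subset\Omega$. The Laplacian is
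$\Delta=\Delta_1+\Delta_2$, where
\begin{equation}\label{lap}
\Delta_1=\partial_s^2-r_1^{-1}\partial_s+r_1^{-2}\partial_{\theta_1}^2,
\qquad
\Delta_2=\partial_t^2-r_2^{-1}\partial_t+r_2^{-2}\partial_{\theta_2}^2.
\end{equation}
We normalize the metric as in \cite{Eh2}, so that $\square$ acts on
coefficients as $-\frac12\Delta$. By symmetry it suffices to study
$u_1$. Let $B=\partial_t-i\partial_{\theta_2}$, which equals
$-2e^{-i\theta_2}\partial/\partial\bar z_2$ on $t=0$. The boundary
value problem for $u_1$ is
\begin{equation}\label{bvp}
\Delta v=g,\qquad v|_{s=0}=0,\qquad Bv|_{t=0}=0,
\end{equation}
with $g=-2f_1$.

Its $L^2$ solution is given by separation of variables \cite[Section
3]{Fu}. The space $L^2(\Omega)$ has an orthonormal basis of functions
$e_\nu\in C^\infty(\overline\Omega)$ which satisfy both boundary
conditions in (\ref{bvp}) and are joint eigenfunctions of
$\Delta_1,\Delta_2,\partial_{\theta_1},\partial_{\theta_2}$. One has
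$\Delta e_\nu=-\lambda_\nu e_\nu$ with $\inf\lambda_\nu>0$, and
$e_\nu\,d\bar z_1$ lies in the domain of $\square$. (Up to constants,
the $e_\nu$ are the products of a Dirichlet eigenfunction $J_m(\lambda
r_1)e^{im\theta_1}$ with either $z_2^l$, $l\ge0$, or $J_l(\mu
r_2)e^{il\theta_2}$, where $\mu$ is a positive zero of $J_{l+1}$.) The
same holds for $d\bar z_2$ with the variables exchanged. Hence
\begin{equation*}
u_1=G(-2f_1),\qquad\text{where}\quad
Gg=-\sum_\nu\lambda_\nu^{-1}\langle g,e_\nu\rangle e_\nu .
\end{equation*}

If $v\in C^2(\overline\Omega)$ satisfies the boundary condition on the
face $r_j=1$, integration by parts in $z_j$ gives
\begin{equation}\label{green}
\langle\Delta_jv,e_\nu\rangle
=-4\langle\partial_{\bar z_j}v,\partial_{\bar z_j}e_\nu\rangle
=\langle v,\Delta_je_\nu\rangle .
\end{equation}
In particular,
\begin{equation}\label{unique}
G\Delta v=v\quad\text{if $v\in C^2(\overline\Omega)$ satisfies both
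boundary conditions.}
\end{equation}

Call a smooth function \emph{flat} on a set if it vanishes there with
all its derivatives. A function flat on $T$ stays smooth and flat on
$T$ when it is multiplied by a function which is smooth off $T$ and
each of whose derivatives is bounded by a power of $(s+t)^{-1}$.

\begin{lemma}\label{flat}
If $g\in C^\infty(\overline\Omega)$ is flat on $T$, then $Gg\in
C^\infty(\overline A)$.
\end{lemma}

\begin{proof}
Take $\psi\in C^\infty([0,1])$ equal to $0$ near $0$ and to $1$ near
$1$. Then
\begin{equation*}
g'=\psi\left(\frac{1-r_1^2}{2-r_1^2-r_2^2}\right)g
\end{equation*}
is smooth and flat on the face $r_1=1$, and $g-g'$ is flat on the face
$r_2=1$. So we may fix $j$ and assume that $g$ lies in the space
$\mathcal F$ of smooth functions on $\overline\Omega$ which are flat
on $r_j=1$.

For any $g\in\mathcal F$, differentiate the series $Gg$ term by term
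in the sense of distributions. Integration by parts in $\theta$ and
(\ref{green}) give
\begin{equation*}
\partial_{\theta_k}Gg=G\partial_{\theta_k}g\quad(k=1,2),\qquad
\Delta_jGg=G\Delta_jg,\qquad \Delta Gg=g.
\end{equation*}
Thus the subspace $X=\mathcal F+G\mathcal F$ of $L^2(\Omega)$ is
invariant under $\partial_{\theta_1}$, $\partial_{\theta_2}$,
$\Delta_j$, $\Delta$, and hence under both $\Delta_1$ and $\Delta_2$.

Now restrict to $A$. For $v\in X$, both $v$ and
$(r_1\partial_{r_1})^2v=r_1^2\Delta_1v-\partial_{\theta_1}^2v$ are in
$L^2(A)$. The inequality $\|\phi'\|\le C(\|\phi\|+\|\phi''\|)$ on an
interval, applied in the variable $\log r_1$, shows that
$\partial_sX\subset L^2(A)$. Differentiating the identity
\begin{equation*}
\partial_s^2v=\Delta_1v+r_1^{-1}\partial_sv-r_1^{-2}\partial_{\theta_1}^2v,
\end{equation*}
we get $\partial_s^kX\subset L^2(A)$ for all $k$ by induction. Each
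space $\partial_s^kX$ is invariant under $\Delta_2$ and
$\partial_{\theta_2}$, so the same argument in $t$ gives
$\partial_t^l\partial_s^kX\subset L^2(A)$ for all $k,l$. Since $X$
contains all $\theta$-derivatives of $Gg$, every derivative of $Gg$ is
in $L^2(A)$. The Sobolev embedding theorem finishes the proof.
\end{proof}

\section{Solution}

Let $w=t+is$, so that
\begin{equation}\label{logw}
\log w=\tfrac12\log(s^2+t^2)+i\arctan(s/t).
\end{equation}
Let $\mathcal R$ be the ring of formal power series in $s,t$ whose
coefficients are smooth functions of $\theta$. A smooth function
defines an element of $\mathcal R$ through its Taylor series along
$T$. We look for a solution of (\ref{bvp}) of the form
\begin{equation}\label{ansatz}
U=P\,w^3\log w+Q\,\bar w^3\log\bar w+S .
\end{equation}
By the product rule, $\Delta U$ is a combination of $\log w$,
$\log\bar w$ and $1$. Likewise $U|_{s=0}$ is a combination of $\log t$
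and $1$, and $BU|_{t=0}$ is a combination of $\log s$ and $1$. No
negative powers of $w$ or $\bar w$ occur, so the coefficients of these
combinations are smooth if $P,Q,S$ are, and make sense as power series
if $P,Q,S\in\mathcal R$. We call $U$ a \emph{formal solution} if the
three equations (\ref{bvp}) hold coefficient by coefficient.

\begin{prop}\label{formal}
For every smooth $g$, problem (\ref{bvp}) has a formal solution
(\ref{ansatz}) with $P,Q,S\in\mathcal R$.
\end{prop}

\begin{proof}
We shall construct, for each $n\ge3$ and each smooth $h(\theta)$, a
series $W=W_n[h]$ of the form (\ref{ansatz}), containing only terms of
degree at least $n$ in $(s,t)$, such that
\begin{equation}\label{wave}
\Delta W=0,\qquad W|_{s=0}=0,\qquad
BW|_{t=0}=\epsilon_nh\,\frac{s^{n-1}}{(n-1)!}+\cdots .
\end{equation}
Here $\epsilon_n=\pm1$, and the dots stand for higher powers of $s$,
with no logarithms.

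This suffices. Indeed, there is a series
$S_0=\sum_{m\ge2}\sigma_m(t,\theta)s^m$ with $\Delta S_0=g$, because
the coefficient of $s^m$ in this equation expresses
$(m+2)(m+1)\sigma_{m+2}$ in terms of $g$ and the preceding
$\sigma$'s. It vanishes on $s=0$, and $BS_0|_{t=0}$ is a power series
divisible by $s^2$. By (\ref{wave}) we can choose $h_3,h_4,\dots$ in
turn to cancel the coefficients of $s^2,s^3,\dots$ in $BU|_{t=0}$,
where
\begin{equation}\label{U}
U=S_0+\sum_{n\ge3}W_n[h_n].
\end{equation}
This sum is finite in each degree, and it is a formal solution.

To construct $W$, put $p_{-1}=q_{-1}=0$ and solve successively, for
$k,l\ge0$, the linear ordinary differential equations
\begin{equation}\label{transport}
2p_k'-r_1^{-1}p_k=-\Delta_1p_{k-1},\qquad
2q_l'-r_2^{-1}q_l=-\Delta_2q_{l-1}
\end{equation}
for $p_k(s)$ and $q_l(t)$, with the initial values
\begin{equation}\label{initial}
p_0(0)=q_0(0)=1,\qquad p_k(0)=0,\quad q_l(0)=-(Bq_{l-1})(0)\quad(k,l\ge1).
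\end{equation}
In these equations $\partial_{\theta_1}$ and $\partial_{\theta_2}$ are
treated as constants. Thus $p_k$ is a polynomial in
$\partial_{\theta_1}$ with coefficients smooth in $s$, $q_l$ is a
polynomial in $\partial_{\theta_2}$ with coefficients smooth in $t$,
and the two commute.

Next, for $m\ge1$ let
\begin{equation*}
F_m(w)=\frac{w^m}{m!}\quad\text{if $n$ is even},\qquad
F_m(w)=\frac2\pi\,\frac{w^m}{m!}
\Big(\log w-\sum_{d=1}^m\frac1d\Big)\quad\text{if $n$ is odd}.
\end{equation*}
In both cases $F_{m+1}'=F_m$. So the functions
$E_{k,l}(s,t)=\im\big(i^{-k}F_{n+k+l}(w)\big)$ satisfy, for $k,l\ge0$,
\begin{equation*}
\partial_sE_{k,l}=E_{k-1,l},\qquad
\partial_tE_{k,l}=E_{k,l-1},\qquad
(\partial_s^2+\partial_t^2)E_{k,l}=0.
\end{equation*}
They also satisfy
\begin{equation}\label{traces}
E_{0,l}(0,t)=0,\qquad
E_{k,-1}(s,0)=\epsilon_n\frac{s^{n+k-1}}{(n+k-1)!}.
\end{equation}
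The first equation holds because $F_m$ is real on the positive axis.
For the second, put $w=is$. If $n$ is even it holds with
$\epsilon_n=\im i^{n-1}$. If $n$ is odd, then $i^{n-1}$ is real, so
only the imaginary part $\pi/2$ of $\log(is)$ contributes, and it
holds with $\epsilon_n=i^{n-1}$.

Define
\begin{equation*}
W=\sum_{k,l\ge0}(p_kq_lh)\,E_{k,l}.
\end{equation*}
The term with indices $k,l$ has degree at least $n+k+l$, so $W$ is a
well-defined series of the form (\ref{ansatz}). By (\ref{lap}) and
(\ref{transport}),
\begin{multline*}
\Delta_1\big((p_kq_lh)E_{k,l}\big)=(p_kq_lh)\,\partial_s^2E_{k,l}\\
+\big((\Delta_1p_k)q_lh\big)E_{k,l}
-\big((\Delta_1p_{k-1})q_lh\big)E_{k-1,l}.
\end{multline*}
The second line telescopes to zero when summed over $k$. The same
happens for $\Delta_2$ when we sum over $l$. Hence
\begin{equation*}
\Delta W=\sum_{k,l\ge0}(p_kq_lh)(\partial_s^2+\partial_t^2)E_{k,l}=0.
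\end{equation*}
On $s=0$ only the terms with $k=0$ remain, by (\ref{initial}), and
these vanish by (\ref{traces}). On $t=0$, (\ref{initial}) makes the
sum over $l$ telescope:
\begin{equation*}
BW=\sum_{k,l\ge0}\Big(\big(p_k(Bq_l)h\big)E_{k,l}
+(p_kq_lh)E_{k,l-1}\Big)=\sum_{k\ge0}(p_kh)\,E_{k,-1}.
\end{equation*}
With (\ref{traces}) and $p_0(0)=1$, this proves (\ref{wave}).
\end{proof}

\section{Behavior at the distinguished boundary}

Borel's theorem states that every element of $\mathcal R$ is the
Taylor series along $T$ of a smooth function (apply \cite[Theorem
1.2.6]{Ho} in $t$ and then in $s$).

\begin{proof}[Proof of Theorem \ref{main}]
Let $g=-2f_1$. Choose $P,Q,S\in C^\infty(\overline A)$ with the Taylor
series given by Proposition \ref{formal}, and define $U$ by
(\ref{ansatz}). Then $U$ is in $C^2(\overline A)$ and is smooth off
$T$. Each of the functions
\begin{equation*}
\Delta U-g,\qquad a(t,\theta)=U|_{s=0},\qquad b(s,\theta)=BU|_{t=0}
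\end{equation*}
is a combination of logarithms and $1$ with coefficients flat on $T$,
and so is itself smooth and flat on $T$. Take $\chi\in
C_0^\infty([0,\frac12))$ equal to $1$ near $0$, and set
\begin{equation*}
V=\chi(s)\chi(t)\,(U-a-tb)\in C^2(\overline\Omega).
\end{equation*}
Since $b|_{s=0}=0$ and $Ba|_{t=0}=0$, the function $V$ satisfies both
boundary conditions exactly. Moreover $g-\Delta V$ is smooth on
$\overline\Omega$ and flat on $T$. By (\ref{unique}),
\begin{equation*}
u_1=Gg=V+G(g-\Delta V),
\end{equation*}
and the last term is smooth on $\overline A$ by Lemma \ref{flat}.
Hence, near $T$,
\begin{equation}\label{result}
u_1=P\,w^3\log w+Q\,\bar w^3\log\bar w+\beta_1
\end{equation}
with $\beta_1$ smooth. By (\ref{logw}) this is (\ref{dist}), with
$\alpha_1=\frac12(Pw^3+Q\bar w^3)$ and $\gamma_1=i(Pw^3-Q\bar w^3)$.

To obtain (\ref{logs}), let $y_j=-\log r_j$ and $\zeta=y_2+iy_1$. Then
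(\ref{logs}) holds with
\begin{equation*}
\tilde\beta_1=\beta_1-P\,w^3\log(\zeta/w)-Q\,\overline{w^3\log(\zeta/w)}.
\end{equation*}
The function $\delta=\zeta-w$ is smooth and $O(|w|^2)$. So, with
$w=\rho e^{i\varphi}$, the quotient $\delta/w$ is $\rho$ times a
smooth function of $(\rho,\varphi)$. For small $\rho$ it follows that
\begin{equation*}
w^3\log(\zeta/w)=w^3\log(1+\delta/w)
=w^2\delta-\tfrac12w\delta^2+\tfrac13\delta^3+\rho^7\eta(\rho,\varphi),
\end{equation*}
with $\eta$ smooth up to $\rho=0$. A derivative in $s$ or $t$ costs at
most one power of $\rho$, so $\tilde\beta_1$ has the stated
regularity.

The formulas for $u_2$ follow by exchanging $z_1$ and $z_2$ and using
$\arctan(1/x)=\frac\pi2-\arctan x$ for $x>0$.
\end{proof}

The construction also gives the leading singularity. In (\ref{U}) we
have $\sigma_2=\frac12g|_{s=0}$ and $\epsilon_3=-1$, so that
$h_3=Bg|_T$ and $P|_T=-Q|_T=h_3/(6\pi i)$. By (\ref{result}),
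\begin{equation}\label{leading}
u_1-\frac{4e^{-i\theta_2}}{3\pi}
\left.\frac{\partial f_1}{\partial\bar z_2}\right|_T\im(w^3\log w)
\quad\text{is of class $C^3$ near $T$.}
\end{equation}
Thus $u_1$ is not $C^3$ up to $T$ unless $\partial f_1/\partial\bar
z_2$ vanishes on $T$.

It remains to justify the correction made in the introduction. The
variables $w$ and $\zeta$ differ in that $\nabla w\cdot\nabla w=0$,
whereas $\nabla\zeta\cdot\nabla\zeta$ does not vanish identically.
Here the dot is the complex bilinear Euclidean product. The following
proposition is independent of the proof above.

\begin{prop}\label{sharp}
Suppose that near $T$
\begin{equation*}
v=\alpha\log\big((\log r_1)^2+(\log r_2)^2\big)+\beta
+\gamma\arctan\left(\frac{\log r_1}{\log r_2}\right),
\end{equation*}
where $\alpha$, $\beta$, $\gamma$ and $\Delta v$ are smooth up to $T$.
Then $\alpha$ and $\gamma$ are flat on $T$, and so $v$ is smooth up to
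$T$.
\end{prop}

\begin{proof}
First, if $a\log|\zeta|+b+c\arg\zeta=0$ with $a,b,c$ smooth, then
$a,b,c$ are flat on $T$. Otherwise, for some $\theta$, there is a
least degree $d$ in which their homogeneous Taylor polynomials
$a_d,b_d,c_d$ in $(y_1,y_2)$ are not all zero. Replace $\zeta$ by
$\varepsilon\zeta$, divide by $\varepsilon^d$, and let
$\varepsilon\to0$. This gives $a_d=0$ and
$b_d+c_d\arctan(y_1/y_2)=0$. As the arctangent is not rational,
$b_d=c_d=0$ too, a contradiction.

Write $v=K\log\zeta+L\log\bar\zeta+\beta$, with
$K=\alpha-\frac i2\gamma$ and $L=\alpha+\frac i2\gamma$. We have
$\Delta\zeta=0$. Putting
$\kappa=\nabla\zeta\cdot\nabla\zeta=e^{2y_2}-e^{2y_1}$, we find
\begin{equation*}
\Delta(K\log\zeta)=(\Delta K)\log\zeta+\zeta^{-2}M,\qquad
M=2\zeta\,\nabla K\cdot\nabla\zeta-\kappa K,
\end{equation*}
and there is a similar formula for $L\log\bar\zeta$. Multiply the
resulting expression for $\Delta v$ by $\zeta^2\bar\zeta^2$ and apply
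the first paragraph. Regarding $\mathcal R$ as a ring of power series
in $\zeta,\bar\zeta$, we conclude that $\Delta K=0$ in $\mathcal R$,
and that $\zeta^2$ divides $\bar\zeta^2M$ and hence $M$.

Suppose that $K\ne0$ in $\mathcal R$, and write $K=\zeta^mK_0$ with
$K_0$ not divisible by $\zeta$. Modulo $\zeta$ we have $\kappa\equiv
e^{\bar\zeta}-e^{i\bar\zeta}$, which is $\bar\zeta$ times a unit. So
$\kappa K_0$ is not divisible by $\zeta$ either. Since
\begin{equation*}
M\equiv(2m-1)\,\kappa K_0\,\zeta^m\pmod{\zeta^{m+1}},
\end{equation*}
we must have $m\ge2$. But then
\begin{equation*}
\Delta K\equiv m(m-1)\,\kappa K_0\,\zeta^{m-2}\not\equiv0
\pmod{\zeta^{m-1}},
\end{equation*}
a contradiction. Hence $K$ is flat on $T$. Applying this to $\bar v$
shows that $L$ is flat as well.
\end{proof}

For $f=\bar z_2\,d\bar z_1$, the function $u_1$ is not smooth at $T$,
by (\ref{leading}). It therefore has no representation (\ref{logs})
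with all three coefficients smooth up to $T$, although it has such a
representation (\ref{dist}).

\end{document}
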